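# Degree-robust solvers for multi-patch isogeometric analysis in any dimension and on arbitrary knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct preconditioners for conforming multi-patch spline discretizations of $H^1$, $H(\mathrm{curl})$ and $H(\mathrm{div})$ problems in any dimension. Up to a factor arbitrarily close to one, the condition number is bounded by the distortion inside a single patch. The bound does not depend on the degree, the smoothness, the knots, the number and arrangement of the patches, or coefficient jumps between them. No elliptic regularity is used.

For a given geometry with quasi-uniform or algebraically graded knots, one application costs $O(pN)$ operations, where $p$ is the degree and $N$ the number of unknowns. Arbitrary knots cost additional logarithmic factors. For scalar problems, a variant has bounded condition number and cost $O(pN)$ uniformly in the number of patches, plus one coarse solve with one unknown per patch vertex.

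## 1. Introduction

A basic question in isogeometric analysis is whether the linear systems can be solved in a number of iterations independent of the mesh and the spline degree $p$, with each iteration no more expensive than a matrix-vector product. On a box, such a product costs $O(pN)$ by the Kronecker structure. With an assembled matrix in dimension $d$ it costs $O(p^dN)$.

### Known results

*One patch.* Hofreither, Takacs and Zulehner [1] gave a robust multigrid method of cost $O(pN+p^6)$ for $d=2$, uniform knots and maximal smoothness. They left $d\ge3$ open and excluded multi-patch domains. Hofreither and Takacs [2] treated every $d$ for the same spline spaces. Fast diagonalization [3, 4] is robust for arbitrary knots and costs $O(N^{1+1/d})$. An FFT-based variant [5] costs $O(N(p+\log N))$.

*Several patches.* This is the case needed in applications, and less is known.

- Takacs [6] proved robustness of a W-cycle for $d=2$ and maximally smooth splines, assuming full elliptic regularity. The theory for the basic smoother needs a number of smoothing steps proportional to $p$ (see also [7]). A variant provably has cost $O(p^2N)$.
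- For the IETI-DP method with $d=2$ and quasi-uniform knots, Schneckenleitner and Takacs [8] proved the condition number bound $Cp\,(1+\log p+\log (H/h))^2$.
- For the domain decomposition method in [9], and for the recent multi-patch preconditioner for $H(\mathrm{curl})$ mass matrices in [10], the proved constants may depend on $p$.

For $C^0$ finite elements, Schwarz methods on vertex stars are $p$-robust [11]. Brubeck and Farrell [12] obtain optimal complexity across the de Rham complex, using incomplete factorizations whose effectiveness is established experimentally.

I know of no earlier fast spline solver with a proved degree-independent bound on general three-dimensional multi-patch domains, even for the Poisson equation on uniform knots.

### What is new

Theorems A and B below give such solvers in every dimension. The proofs rest on two univariate results, both valid for arbitrary knots.

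1. Every spline space has an $L^2$-orthonormal basis that is almost orthogonal in $H^1$, has a fast transform, and contains only logarithmically many functions that are nonzero at an end point (Theorem C). In the tensor products of these bases, the multi-patch problem and its interface conditions split into small independent blocks.
2. Every spline space admits a substitute for multiplication by $x$, bounded in $L^2$ and $H^1$ by absolute constants (Lemma 4). This gives a degree-robust partition of unity.

Several ingredients have precedents. Splitting off a small boundary subspace is the idea of [1, 2]. Our rounding step is a coarse form of deflation in Cuppen's divide-and-conquer eigensolver [13], and our recursion resembles multilevel substructuring [14]. That logarithmically many unknowns capture the boundary response of an interval is familiar from optimal grids [15]. The integration by parts in Lemma 3 comes from [16]. Differentiated eigenbases for differential forms are used in [12], and the subspaces in Theorem B are those of [11].

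## 2. Setting and results

### 2.1 Spline spaces

A *spline space* $S$ is given by a degree $p\ge1$, breakpoints $0=\xi_0<\dots<\xi_E=1$, and multiplicities $m_1,\dots,m_{E-1}\in\{1,\dots,p\}$. It consists of the piecewise polynomials of degree at most $p$ that are $C^{p-m_i}$ at $\xi_i$. Its dimension is $n=p+1+\sum m_i$. The intervals between consecutive breakpoints are called *spans*. Put
$$h_i=\xi_i-\xi_{i-1},\qquad J=\log_2(2p/h_{\min}),\qquad S'=\{u':u\in S\}.$$

The following notion is used only for operation counts. For $\gamma\ge1$, call $S$ *$\gamma$-regular* if both conditions hold:

- All but at most $\gamma$ interior breakpoints have the same multiplicity $m\in\{1,\dots,p\}$.
- There are $c>0$, $\theta\in[0,\gamma]$ and a nonempty set $F$ of at most $\gamma$ integers such that
$$c\,\delta_i^\theta\le h_i\le\gamma c\,\delta_i^\theta\quad\text{for all } i,\qquad \delta_i:=1+\operatorname{dist}(i,F).$$

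This covers quasi-uniform knots ($\theta=0$) and algebraic grading towards finitely many points, with any smoothness from $C^0$ to $C^{p-1}$. For such spaces $h_{\min}\ge\gamma^{-1}E^{-\gamma-1}$, and hence
$$J\le C(\gamma)\log n. \tag{1}$$

### 2.2 Multi-patch spaces

There are $P$ patches, each a copy of $[0,1]^d$. An *interface* is a pair of facets of two different patches, together with an isometry between them. Each facet belongs to at most one interface. Some of the remaining facets are declared *Dirichlet facets*.

A *vertex* is a class of patch corners under the interface identifications. We assume that different corners of one patch are different vertices. This describes any domain or surface parametrized by geometry maps that agree on whole facets.

Each patch $K$ carries spline spaces $S_{K,1},\dots,S_{K,d}$ of dimensions $n_{K,i}$. We make the usual *fully matching* assumption: each interface isometry carries the tangential spline spaces on one side to those on the other.

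For $0\le k\le d$, a spline $k$-form on $K$ is
$$u_K=\sum_{|\sigma|=k}u_{K,\sigma}\,\mathrm dx_\sigma,\qquad \sigma\subset\{1,\dots,d\},$$
where $u_{K,\sigma}$ lies in the tensor product with factors $S'_{K,i}$ for $i\in\sigma$ and $S_{K,i}$ for $i\notin\sigma$. Let $V^k$ be the space of families $(u_K)$ whose traces (pull-backs to facets) agree on interfaces and vanish on Dirichlet facets.

These are the standard isogeometric de Rham spaces [17, 10], which we equip with their B-spline bases. The space $V^0$ is the $H^1$-conforming spline space. For $d=3$, the spaces $V^1$ and $V^2$ are $H(\mathrm{curl})$- and $H(\mathrm{div})$-conforming.

In multi-patch statements, $p$ and $J$ denote maxima over all $S_{K,i}$, and
$$N=\sum_K\prod_i n_{K,i},\qquad N_1=\sum_{K,i}n_{K,i},\qquad n_*=\min_{K,i}n_{K,i}.$$
The *regular case* means that all $S_{K,i}$ are $\gamma$-regular.

### 2.3 The problem

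We want to precondition
$$a(u,v)=\int_\Omega(\mathsf A\,\mathrm du\cdot\mathrm dv+\mathsf B\,u\cdot v)$$
on $V^k$. As in [1, Remark 1], we compare it with a form on the parameter cubes,
$$\hat a(u,u)=\sum_K\Big(\sum_{|\tau|=k+1}\alpha_{K,\tau}\|(\mathrm du_K)_\tau\|^2+\sum_{|\sigma|=k}\beta_{K,\sigma}\|u_{K,\sigma}\|^2\Big).$$
All norms are $L^2$ norms. The weights are arbitrary nonnegative numbers for which $\hat a$ is positive definite on $V^k$. Let $\kappa_G$ be such that
$$\hat a\le a\le\kappa_G\,\hat a$$
as quadratic forms.

This holds if, on every patch, each pulled-back coefficient matrix lies between $D$ and $\kappa_GD$ for some constant diagonal matrix $D$. Thus $\kappa_G$ measures only distortion and coefficient variation *inside* patches, and it does not involve the discretization. For boxes of any aspect ratios with patchwise constant scalar coefficients, $\kappa_G=1$.

We count exact arithmetic operations. A dense symmetric eigenproblem of order $r$ counts as $O(r^3)$ operations. The univariate element mass and stiffness matrices are taken as given.

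### 2.4 Main theorems

**Theorem A.** *Let $0\le k\le d$ and $0<\varepsilon\le1$. For all spline spaces, patch arrangements and weights as above, there is an explicit symmetric form $b$ on $V^k$ with*
$$b\le\hat a\le e^{(k+1)\varepsilon}\,b .$$
*Hence $b$ preconditions $a$ with condition number at most $e^{(k+1)\varepsilon}\kappa_G$. Up to a constant depending only on $d$ and $\varepsilon$, and on $\gamma$ in the regular case, systems with $b$ are solved at the following cost.*

| | each solve | setup |
|---|---|---|
| regular case | $\big(p+P\,n_*^{-1}\log^2 n_*\big)N$ | $p^2N_1+\big(1+P^2n_*^{-1}\log^3n_*\big)N$ |
| arbitrary knots | $(pJ+PJ^d)N$ | $p^2J^2N_1+P^2J^{2d}N$ |

For scalar problems on shape-regular patch meshes, the dependence of the cost on $P$ can be removed.

**Theorem B.** *Let $k=0$, with weights $\alpha_{K,\tau}=\alpha_K>0$ and $\beta_{K,\emptyset}=\beta_K\ge0$. Suppose that at most $C_0$ patches share any vertex, and that $\alpha_K\le C_0\alpha_{K'}$ and $\beta_K\le C_0\beta_{K'}$ whenever $K$ and $K'$ share a vertex.*

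*Then, for arbitrary degrees and knots, there is an explicit preconditioner for $a$ with condition number at most $C(d,C_0)\,\kappa_G$. Each application uses one solve with multilinear finite elements on the patch mesh. Up to a constant depending only on $d$ and $C_0$, and on $\gamma$ in the regular case, the remaining cost is as follows.*

| | each application | setup |
|---|---|---|
| regular case | $pN$ | $p^2N_1+N$ |
| arbitrary knots | $(pJ+J^d)N$ | $p^2J^2N_1+J^{2d}N$ |

With either preconditioner, conjugate gradients reduce the energy error by a factor $\eta\in(0,1)$ in $O(\sqrt{\kappa_G}\log(2/\eta))$ iterations.

If $d\ge2$ and all degrees are equal, then $p^2N_1\le d\,pN$. In the regular case of Theorem B, the setup then also costs $O(pN)$. One span per patch gives $C^0$ finite elements on unstructured hexahedral meshes, at $O(p^{d+1})$ operations per element.

The main univariate result is the following. In it and in Section 3 we treat two cases together. In the general case, $\Lambda=J$ and $C$ denotes absolute constants. In the regular case, $\Lambda=1$ and $C$ may depend on $\gamma$.

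**Theorem C.** *Let $S$ be a spline space and $0<\varepsilon\le1$. There are an $L^2$-orthonormal basis $\varphi_0=1,\varphi_1,\dots,\varphi_{n-1}$ of $S$ and numbers $\lambda_0=0$ and $\lambda_1,\dots,\lambda_{n-1}>0$ with the following properties.*

*(a) For $u=\sum c_j\varphi_j$,*
$$\sum\lambda_jc_j^2\le\|u'\|^2\le e^\varepsilon\sum\lambda_jc_j^2 .$$

*(b) All but at most $CJ/\varepsilon$ of the $\varphi_j$ vanish at both $0$ and $1$.*

*(c) The matrix $T$ that maps $(c_j)$ to the B-spline coefficients of $u$, and its transpose, can be applied in $C\Lambda pn/\varepsilon$ operations. The setup takes $C(\Lambda p/\varepsilon)^2n$ operations.*

*(d) If $S$ is invariant under $x\mapsto1-x$, then every $\varphi_j$ is even or odd about $1/2$.*

## 3. Proof of Theorem C

Eigenvalues of quadratic forms are taken with respect to the $L^2$ inner product and counted with multiplicity.

### 3.1 Rounding eigenvalues

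For $\rho>1$, the *$\rho$-bands* are the set $\{0\}$ and the intervals $[\rho^i,\rho^{i+1})$, $i\in\mathbb Z$.

**Lemma 1.** *Let $q$ be a positive semidefinite quadratic form on a finite-dimensional inner product space $W$. Let $W_0\subset W$ be a subspace of codimension at most $t$. Then there are an orthonormal basis of $W$ and a form $\tilde q$, diagonal in that basis, with $\tilde q\le q\le\rho\tilde q$. The number of basis vectors outside $W_0$ is at most*
$$\sum_{\rho\text{-bands}}\min\{t,\ \text{number of eigenvalues of }q\text{ in the band}\}.$$

*Proof.* The space $W$ is the orthogonal sum of the spectral subspaces $U$ of $q$ belonging to the bands. On each $U$, replace all eigenvalues by the left end point of the band. This defines $\tilde q$, and $\tilde q\le q\le\rho\tilde q$.

Every orthonormal basis of $U$ diagonalizes $\tilde q$ on $U$. Choose an orthonormal basis of $U\cap W_0$ and complete it. This takes at most $\min\{t,\dim U\}$ further vectors. ∎

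### 3.2 Location of the eigenvalues

**Lemma 2.** *Let $m,s\ge1$ be integers. The polynomials of degree at most $m$ on an interval of length $h$ have a subspace of codimension at most $2\lfloor m/s\rfloor$ on which*
$$\|g'\|\le6ms\,h^{-1}\|g\|.$$
*In particular, taking $s=m+1$, all these polynomials satisfy $\|g'\|\le12m^2h^{-1}\|g\|$.*

*Proof.* By scaling, take the interval $(0,1)$. Its orthonormal Legendre polynomials satisfy
$$L_j'=2\sum_{i<j,\ j-i\text{ odd}}\sqrt{(2i+1)(2j+1)}\,L_i .$$
Write $g=\sum_{j\le m}c_jL_j$ and $y_j=\sqrt{2j+1}\,c_j$. The coefficient of $L_i$ in $g'$ is
$$2\sqrt{2i+1}\sum_{j>i,\ j-i\text{ odd}}y_j. \tag{2}$$

Divide $\{0,\dots,m\}$ into $\lfloor m/s\rfloor+1$ consecutive groups of at most $s$ indices. In every group but the first, require that the $y_j$ with even $j$ sum to zero, and likewise those with odd $j$. Then only the group containing $i$ contributes to (2). By Cauchy–Schwarz,
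$$\|g'\|^2\le4(2m+1)s^2\sum_jy_j^2\le4(2m+1)^2s^2\|g\|^2\le 36m^2s^2\|g\|^2.\qquad∎$$

For an interval $I$ made of spans, let $S(I)$ be the space of restrictions of $S$ to $I$. Let $0=\nu_0<\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\|u'\|_I^2$ on $S(I)$. The min-max principle, applied to $S(I)\subset H^1(I)$, and Lemma 2 give
$$(\pi j/|I|)^2\le\nu_j\le144\,p^4/h_{\min}^2. \tag{3}$$

**Lemma 3.** *Let $w\ge p$ and $s\ge2$ be integers with $\dim S(I)\le sw$. Then all but at most $Cw$ of the $\nu_j$ lie in one interval $[\mu,s^{C\Lambda}\mu]$ with $\mu>0$.*

*Proof.* In the general case, (3) shows that all nonzero eigenvalues lie in $[\pi^2,2^{4J}\pi^2]$.

Now let $S$ be $\gamma$-regular, with common multiplicity $m$. Let $I$ have $E_I$ spans, the longest of length $h$. Since $\dim S(I)\ge p+1+m(E_I-1-\gamma)$ and $m\le p\le w$,
$$mE_I\le2\gamma sw. \tag{4}$$
By (3) and $|I|\le E_Ih$,
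$$\sqrt{\nu_j}\ge\frac{\pi}{2\gamma s}\,\frac mh\qquad\text{for }j\ge w. \tag{5}$$

For an upper bound, let $g=u^{(p-m)}$, taken span by span. It has degree at most $m$ on each span. Define $U\subset S(I)$ by three sets of conditions.

1. $u$ vanishes on the first and last span of $I$, and on every span adjacent to an interior breakpoint of multiplicity other than $m$. These are at most $(2\gamma+2)(p+1)$ conditions.
2. $g$ vanishes on every span $i$ with $\delta_i\le w/m$. There are at most $2\gamma w/m$ such spans, so these are at most $4\gamma w$ conditions.
3. On every span with $\delta_i>w/m$, $g$ lies in the subspace of Lemma 2. By (4), these are at most $2mE_I/s\le4\gamma w$ conditions.

Thus $U$ has codimension at most $Cw$.

Let $i$ be a span of $I$ with $\delta_i>w/m$. Every span $i'$ of $I$ satisfies $\delta_{i'}\le\delta_i+E_I\le3\gamma s\,\delta_i$, by (4). Hence $h\le\gamma(3\gamma s)^\gamma h_i$. Conditions 2 and 3 therefore give
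$$\|g'\|_I\le\omega\|g\|_I,\qquad\omega:=6\gamma s(3\gamma s)^\gamma\,\frac mh .$$

Let $0\ne u\in U$. By condition 1, $u$ belongs to $H^{p-m+1}(I)$ and vanishes near both ends of $I$. In particular $u$ is not a polynomial, so none of $u,\dots,u^{(p-m)}$ is zero. Integration by parts gives
$$\|u^{(j)}\|_I^2\le\|u^{(j-1)}\|_I\,\|u^{(j+1)}\|_I\qquad(1\le j\le p-m).$$
The ratios $\|u^{(j+1)}\|_I/\|u^{(j)}\|_I$ are therefore nondecreasing, and
$$\frac{\|u'\|_I}{\|u\|_I}\le\frac{\|g'\|_I}{\|g\|_I}\le\omega.$$

By min-max, at most $Cw$ eigenvalues exceed $\omega^2$. The ratio of $\omega$ to the bound in (5) is at most $s^{C}$, because $s\ge2$. ∎

### 3.3 The construction

**A tree of intervals.** Put $w=\lceil\Lambda p/\varepsilon\rceil$. Going from left to right, group the spans into *leaves*. Close a leaf as soon as the multiplicities of the right end points of its spans add up to at least $w$, or the point $1$ is reached. There are $L\le1+n/w$ leaves, and each has $\dim S(I)\le p+w\le2w$.

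The leaves form level $0$. Level $\ell+1$ is obtained by joining consecutive intervals of level $\ell$ in pairs. An unpaired last interval becomes a parent with one child. Stop at the root $[0,1]$. Level $\ell$ has at most $2L/2^\ell$ intervals, each with $\dim S(I)\le2^{\ell+1}w$. Put
$$\rho_\ell=\exp\frac{\varepsilon}{2(\ell+1)(\ell+2)},\qquad\text{so that}\quad\prod_{\ell\ge0}\rho_\ell=e^{\varepsilon/2}<2 .$$

**The recursion.** For every interval $I$ of level $\ell$ we construct an orthonormal basis of $S(I)$ and a form $q_I$, diagonal in that basis, with
$$q_I(u)\le\|u'\|_I^2\le\rho_0\cdots\rho_\ell\;q_I(u). \tag{6}$$
Each basis function is marked *finished* or *active*. Finished functions vanish on the first and last span of $I$.

For a leaf, let $Y=\{0\}$, $W=S(I)$ and $q(u)=\|u'\|_I^2$.

For a parent, let $q$ be the sum of the forms of its children. Extend the children's basis functions by zero. Let $Y$ be the span of the finished ones and $Z$ the span of the active ones. Then $S(I)$ is the subspace of $Y\oplus Z$ defined by the smoothness conditions at the point where the children meet. Finished functions vanish near that point, so $Y\subset S(I)$. Therefore
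$$S(I)=Y\oplus W,\qquad W:=Z\cap S(I), \tag{7}$$
and this sum is orthogonal both in $L^2$ and for $q$.

In both cases, apply Lemma 1 to $q$ on $W$ with $\rho=\rho_\ell$. Take for $W_0$ the functions in $W$ that vanish on the first and last span of $I$, so that $t=2p+2$. Mark the new basis vectors in $W_0$ as finished and the others as active. Keep the finished functions in $Y$. Let $q_I$ be the direct sum of $q$ on $Y$ and $\tilde q$ on $W$. Then (6) follows by induction.

**Few functions are active.** By (7), the eigenvalues of $q$ on $W$ are among its eigenvalues on $S(I)$. By (6) for the children and min-max, the $j$-th eigenvalue of $q$ on $S(I)$ lies in $[\nu_j/2,\nu_j]$.

Apply Lemma 3 with $s=2^{\ell+1}$. All but $Cw$ eigenvalues of $q$ on $W$ lie in $[\mu/2,s^{C\Lambda}\mu]$. This interval meets at most
$$2+\frac{\ln(2s^{C\Lambda})}{\ln\rho_\ell}\le C\Lambda(\ell+1)^3/\varepsilon$$
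bands. By Lemma 1, the number of active functions of $I$ is at most
$$Cw+(2p+2)\,C\Lambda(\ell+1)^3/\varepsilon\le Cw(\ell+1)^3. \tag{8}$$

**The final step, and (a), (b).** Apply Lemma 1 once more, to the root form on the span of the root's active functions. Take $\rho=e^{\varepsilon/2}$ and define $W_0$ by $u(0)=u(1)=0$, so that $t=2$. Together with the finished functions, this gives an orthonormal basis of $S$ and a diagonal form $\sum\lambda_jc_j^2$ satisfying (a).

By (a), the kernel of this form consists of the constants. So exactly one $\lambda_j$ is zero, and we may take its basis function to be $\varphi_0=1$.

By (3) and (6), the nonzero eigenvalues of the root form lie in $[\pi^2/2,\,144p^4/h_{\min}^2]$. They therefore meet at most $CJ/\varepsilon$ bands. Lemma 1 gives (b).

**Proof of (c).** At each parent, store the dense matrix expressing the new basis of $W$ in the active functions of the children. At each leaf, store the matrix expressing the basis in B-splines. Store also the matrix of the final step.

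To apply $T$, multiply by these matrices from the root downwards. At each interval, the coefficients of the newly finished functions are inputs, and those of the active functions come from the preceding multiplication. This gives the B-spline coefficients of $u$ on every leaf. By local linear independence of B-splines, each global coefficient can be read from any leaf on which its B-spline is not identically zero. To apply $T^{\mathsf T}$, apply the transposed steps in reverse order.

By (8), the matrices of level $\ell$ have at most $Cw(\ell+1)^3$ rows and columns. The matrix of the final step obeys the bound for the root. If $n\ge w$, the cost is at most
$$C\sum_\ell L\,2^{-\ell}w^2(\ell+1)^6\le CLw^2\le Cwn .$$
If $n<w$, there is one leaf and the cost is at most $Cn^2\le Cwn$.

During the setup, keep the restrictions of the active functions of each interval to its first and last span. Each step then consists of null-space and eigenvalue computations of the above orders. Replacing squares by cubes in the sum gives $Cw^2n$. This proves (c).

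**Proof of (d).** Suppose $S$ is symmetric. Run the recursion, without the final step, on the restriction of $S$ to $[0,1/2]$. After rescaling, this is a spline space whose $J$ is no larger. It is $2\gamma$-regular if $S$ is $\gamma$-regular.

Reflect the result to $[1/2,1]$ and join the two halves as in (7). If $1/2$ is not a breakpoint, the smoothness conditions there involve all derivatives up to order $p$. The spaces $Y$ and $W$ and the form $q$ are invariant under reflection.

Replace each finished function $y$ and its mirror image $y^*$ by $(y\pm y^*)/\sqrt2$. The form stays diagonal, since $q(y)=q(y^*)$. The even and odd parts of $W$ are orthogonal in $L^2$ and for $q$. Apply the final step to each part separately. This gives (d) and changes the counts in (b) and (c) by at most a constant factor. ∎

**Remark (the logarithm in (b) is necessary).** Take any orthonormal basis with $\varphi_0=1$ that satisfies (a), and put
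$$G(t)=\sum_j\frac{\varphi_j(0)^2}{1+t^2\lambda_j}.$$
For $h_{\max}/p\le t\le1/p$, choose a breakpoint $\xi\in[pt,2pt]$ and let $u=(1-x/\xi)_+^p\in S$. Then $u(0)=1$ and $\|u\|^2+t^2\|u'\|^2\le2t$. Cauchy–Schwarz gives $G(t)\ge1/(2t)$, so $\int_0^1G\ge\frac12\ln(1/h_{\max})$.

For $j\ge1$ we have $\lambda_j\ge\pi^2/e$, and hence $\varphi_j(0)^2\le1+2\|\varphi_j'\|\le5\sqrt{\lambda_j}$. So each term contributes at most $8$ to $\int_0^1G$. At least $\frac1{16}\ln(1/h_{\max})$ basis functions are therefore nonzero at $0$.

## 4. Proof of Theorem A

In this section, constants may depend on $d$ and $\varepsilon$, and on $\gamma$ in the regular case.

### Step 1. Compatible bases

Each interface identifies tangential directions $(K,i)$ on its two sides, by the identity or by the reflection $x\mapsto1-x$. These identifications generate equivalence classes of directions.

In each class, apply Theorem C to one space and transport the basis and the $\lambda_j$ along a spanning tree of identifications. Any further identification closes a cycle, around which the composed map is the identity or the reflection. In the second case the space is symmetric, and (d) applies. Hence, across every interface, tangential basis functions with the same index agree up to sign and have the same $\lambda_j$.

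Call an index $j$ *inner* if $\varphi_j(0)=\varphi_j(1)=0$, and *outer* otherwise. By (b), the number $r_{K,i}$ of outer indices of $S_{K,i}$ satisfies
$$r_{K,i}\le\min\{n_{K,i},CJ\}.$$
In the regular case, (1) gives $r_{K,i}\le C\log n_{K,i}$.

### Step 2. The form $b$

For $j\ge1$ put $\psi_j=\varphi_j'/\sqrt{\lambda_j}$. These functions form a basis of $S'$. By (a), their Gram matrix has spectrum in $[1,e^\varepsilon]$.

On a patch $K$, suppressing the dependence of the univariate bases on $(K,i)$, use the basis
$$\Phi_{\sigma,\mathbf j}=\prod_{i\in\sigma}\psi_{j_i}(x_i)\prod_{i\notin\sigma}\varphi_{j_i}(x_i)\;\mathrm dx_\sigma\qquad(j_i\ne0\text{ for }i\in\sigma).$$
Denote the coefficients of $u_K$ by $c_{K,\sigma,\mathbf j}$. Define $b$ by replacing every squared component norm in $\hat a$ by the sum of the squares of that component's coefficients.

The Gram matrix of a component is a Kronecker product of identity matrices and at most $k+1$ matrices with spectrum in $[1,e^\varepsilon]$. Since the weights are nonnegative,
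$$b\le\hat a\le e^{(k+1)\varepsilon}b .$$
Moreover,
$$\mathrm d\Phi_{\sigma,\mathbf j}=\sum_{i\notin\sigma,\ j_i\ne0}\pm\sqrt{\lambda_{j_i}}\;\Phi_{\sigma\cup\{i\},\mathbf j}.$$
So $b$ couples only coefficients with the same $K$ and the same $\mathbf j$.

### Step 3. The constraints decouple

The trace of $\Phi_{\sigma,\mathbf j}$ on the facet $x_i=\zeta\in\{0,1\}$ is zero if $i\in\sigma$. Otherwise it is $\varphi_{j_i}(\zeta)$ times a tensor-product basis form of the facet. By Step 1, the facet bases on the two sides of an interface agree up to signs.

Equality of traces therefore amounts to one equation for each facet basis form:
$$\sum_{j_i\text{ outer}}\varphi_{j_i}(\zeta)\,c_{K,\sigma,\mathbf j}=\pm\sum_{j'_{i'}\text{ outer}}\varphi_{j'_{i'}}(\zeta')\,c_{K',\sigma',\mathbf j'} . \tag{9}$$
Here $i$ and $i'$ are the normal directions. The tangential entries of $\mathbf j$ and $\mathbf j'$ are fixed, and they are equal in corresponding directions. A Dirichlet facet gives the same equations with right-hand side zero.

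Define the *label* of $c_{K,\sigma,\mathbf j}$ as the multiset
$$\big\{\big(\text{class of }(K,i),\ j_i\big):\ j_i\text{ inner}\big\}.$$
The normal indices in (9) are outer, so all coefficients in one equation have the same label. Coefficients coupled by $b$ also have the same label.

Coefficients whose label has $d$ elements occur in no constraint. Group them by $(K,\mathbf j)$ into *blocks* of size at most $2^d$. Group all other coefficients into blocks by label. Then $V^k$ is the $b$-orthogonal direct sum of the solution spaces of the constraints of the individual blocks.

### Step 4. The blocks are small

A *cell* is the set of coefficients with a given patch $K$, a given set $A$ of directions whose index is inner, and given values of those inner indices. There are at most $\prod_{i\in A}n_{K,i}$ cells for each pair $(K,A)$. Each has at most $2^d\prod_{i\notin A}r_{K,i}$ elements.

On one patch, the elements of a label can be assigned to directions in at most $d!$ ways. So a block consists of at most $d!\,P$ cells. For $t=2,3$, Hölder's inequality gives
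$$\sum_{\text{blocks}}(\text{size})^t\le CN+CP^{t-1}\sum_K\Big(\prod_in_{K,i}\Big)\sum_{A\subsetneq\{1,\dots,d\}}\ \prod_{i\notin A}\frac{r_{K,i}^t}{n_{K,i}} . \tag{10}$$

For arbitrary knots, $r_{K,i}^t/n_{K,i}\le CJ^{t-1}$. Then (10) is at most $C(PJ^d)^{t-1}N$.

In the regular case, $r_{K,i}^t/n_{K,i}\le Cn_*^{-1}\log^tn_*\le C$, and each product contains at least one such factor. Then (10) is at most $C(1+P^{t-1}n_*^{-1}\log^tn_*)N$.

### Step 5. The algorithm

For each block, let $B$ be the matrix of $b$, and let the columns of $Z$ be a basis of the solutions of its constraints. The matrix $Z^{\mathsf T}BZ$ is invertible because $b$ is positive definite on $V^k$. Precompute $Z(Z^{\mathsf T}BZ)^{-1}Z^{\mathsf T}$. Each coefficient occurs in at most $2d$ constraints, so the total cost is bounded by a constant times (10) with $t=3$.

To find $u\in V^k$ with $b(u,v)=f(v)$ for all $v\in V^k$, proceed as follows.

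1. Each global B-spline coefficient equals, up to sign, a B-spline coefficient on some patch. Assign the corresponding entry of $f$, with that sign, to one such patch. This extends $f$ to unconstrained families $(u_K)$.
2. On each patch, transform $f$ to the basis $\Phi_{\sigma,\mathbf j}$ by the transposed univariate transforms, one direction at a time.
3. Multiply by the precomputed matrix in each block.
4. Transform back and read off the global B-spline coefficients.

By the decoupling in Step 3, the result minimizes $\frac12b(v,v)-f(v)$ over $V^k$, so it is $u$.

The transform for the $\psi_j$ consists of a diagonal scaling, $T$, and the bidiagonal B-spline differentiation matrix. By Theorem C(c), all transforms together cost $CpN$ in the regular case and $CpJN$ in general. Their setup costs $Cp^2N_1$ and $Cp^2J^2N_1$, respectively. The block multiplications cost at most a constant times (10) with $t=2$. Adding these counts gives the table. ∎

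## 5. Proof of Theorem B

### 5.1 A substitute for multiplication by $x$

Multiplication by a cut-off function leaves the spline space, and the standard local quasi-interpolants that return to it have bounds that grow with $p$. The following operator avoids this.

**Lemma 4.** *Let $S$ be any spline space of degree $p$. Let $Q$ be the $L^2(0,1)$-orthogonal projector onto the polynomials of degree at most $p-1$, and put*
$$(Xu)(x)=x\,u(x)-(p+1)\int_0^x(u-Qu)(y)\,dy .$$
*Then $X$ maps $S$ into $S$, and*
$$(Xu)(0)=0,\qquad(Xu)(1)=u(1),$$
$$\|Xu\|\le2\|u\|,\qquad\|(Xu)'\|\le2\|u'\|+\|u\| .$$
*Moreover, $RXR=I-X$, where $(Ru)(x)=u(1-x)$.*

*Proof.* On each span, the coefficients of $x^{p+1}$ in $xu$ and in $(p+1)\int_0^xu$ are equal. Also $\int_0^xQu$ has degree at most $p$. So $Xu$ has degree at most $p$ on each span. It is at least as smooth as $u$ at each breakpoint, so $Xu\in S$.

The end point values follow from $\int_0^1(u-Qu)=0$. So does the reflection identity, since $Q$ commutes with $R$.

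The Legendre polynomials satisfy $-(x(1-x)L_j')'=j(j+1)L_j$. For $v=\sum v_jL_j\in H^1(0,1)$, Bessel's inequality in the weighted inner product gives
$$\sum_j j(j+1)v_j^2\le\int_0^1x(1-x)|v'|^2\le\tfrac14\|v'\|^2 .$$
Since $(p+1)^2\le4p(p+1)$, it follows that
$$(p+1)\|v-Qv\|\le\|v'\| . \tag{11}$$
For $g\in L^2$, Fubini's theorem and (11) give
$$\Big(\int_0^x(I-Q)u,\ g\Big)=\Big(u,\ (I-Q)\int_x^1g\Big)\le\frac{\|u\|\,\|g\|}{p+1}.$$
Hence $\|Xu\|\le2\|u\|$. Finally, $(Xu)'=u+xu'-(p+1)(u-Qu)$, and (11) gives the last bound. ∎

### 5.2 The preconditioner

Write $V=V^0$. Let $V_c\subset V$ consist of the functions that are multilinear on each patch. For a vertex $z$, let $V_z\subset V$ consist of the functions that vanish on all patches and facets not containing $z$.

Each $V_z$ is a multi-patch space as in Section 2.2, on at most $C_0$ patches, with the facets not containing $z$ turned into Dirichlet facets. Let $b_z$ be the form of Theorem A on $V_z$ with $\varepsilon=1$.

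The preconditioner is the additive Schwarz method with $\hat a$ on $V_c$ and $b_z$ on each $V_z$. Each patch belongs to $2^d$ of the spaces $V_z$. The transfers between $V$ and the subspaces cost $O(N)$ in total. Theorem A with $P\le C_0$ therefore gives the stated costs.

By the standard identity for additive Schwarz methods [18, Lemma 2.5], the quadratic form of the preconditioner is
$$b_{\rm AS}(u,u)=\min\Big\{\hat a(u_c,u_c)+\sum_zb_z(u_z,u_z):\ u=u_c+\sum_zu_z,\ u_c\in V_c,\ u_z\in V_z\Big\}.$$
At most $2^d+1$ terms of a decomposition are nonzero on any patch, and $\hat a\le e\,b_z$ on $V_z$. Hence $\hat a\le e(2^d+1)\,b_{\rm AS}$.

Since $b_z\le\hat a$, it remains to find, for each $u\in V$, a decomposition with
$$\hat a(u_c,u_c)+\sum_z\hat a(u_z,u_z)\le C\,\hat a(u,u). \tag{12}$$
From here on $C=C(d,C_0)$.

### 5.3 The stable decomposition

Write $K'\sim K$ if the two patches share a vertex, including $K'=K$. Put
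$$D_K^2=\sum_{K'\sim K}\|\nabla u_{K'}\|^2,\qquad M_K^2=\sum_{K'\sim K}\|u_{K'}\|^2 .$$
Let $\bar u_K$ be the mean of $u$ over $K$. Define $u_c\in V_c$ by its vertex values. If $z$ lies on a Dirichlet facet, put $u_c(z)=0$. Otherwise put $u_c(z)=\bar u_{K(z)}$, for some patch $K(z)$ containing $z$.

The mean of $u_K$ over any facet differs from $\bar u_K$ by at most $\|\nabla u_K\|$. Facet means agree across interfaces and vanish on Dirichlet facets. The patches containing $z$ are connected through interfaces, by the definition of a vertex. Hence $|u_c(z)-\bar u_K|\le CD_K$ for every vertex $z$ of $K$. Also $|u_c(z)|\le M_K$.

Put $v=u-u_c$. With Poincaré's inequality on the cube, these bounds give
$$\|\nabla u_c\|_K+\|\nabla v\|_K+\|v\|_K\le CD_K,\qquad\|u_c\|_K+\|v\|_K\le CM_K . \tag{13}$$

In each direction, set $X^{(1)}=X$ and $X^{(0)}=I-X$. By the reflection identity, both satisfy the norm bounds of Lemma 4. If $z$ is the corner $(z_1,\dots,z_d)\in\{0,1\}^d$ of $K$, define
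$$u_z|_K=\big(X^{(z_1)}\otimes\dots\otimes X^{(z_d)}\big)v_K .$$
Put $u_z=0$ on all other patches. Since $X^{(0)}+X^{(1)}=I$, we have $\sum_zu_z=v$.

We check that $u_z\in V_z$. By Lemma 4, the trace of $u_z$ on the facet $x_i=1-z_i$ is zero. Its trace on the facet $x_i=z_i$ is obtained by applying the tangential operators to the trace of $v$. Across an interface, the tangential degrees agree and $RX^{(1)}R=X^{(0)}$. So the tangential operators are the same on both sides, and the traces of $u_z$ agree. They vanish on Dirichlet facets because those of $v$ do.

Applying Lemma 4 in each direction gives
$$\|u_z\|_K\le2^d\|v\|_K,\qquad\|\partial_iu_z\|_K\le2^d\big(\|\partial_iv\|_K+\|v\|_K\big).$$
By (13), the left side of (12) is at most $C\sum_K(\alpha_KD_K^2+\beta_KM_K^2)$. Neighbouring weights are comparable, and each patch has at most $2^dC_0$ neighbours. So this sum is at most $C\hat a(u,u)$.

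This proves (12). Together with $\hat a\le a\le\kappa_G\hat a$, it proves Theorem B. ∎

## 6. Scope

The condition number bounds hold for all knots. The cost $O(pN)$ is proved in the regular case; for arbitrary knots, including geometric meshes, powers of $J=\log_2(2p/h_{\min})$ remain. Cost uniform in the number of patches is proved only for $k=0$.

Non-matching interfaces, trimming and hierarchical refinement are not covered. The operation counts are for exact arithmetic, and the constants have not been optimized or tested numerically.

## References

1. C. Hofreither, S. Takacs, W. Zulehner, A robust multigrid method for isogeometric analysis in two dimensions using boundary correction, *Comput. Methods Appl. Mech. Engrg.* 316 (2017). Preprint, December 2015.
2. C. Hofreither, S. Takacs, Robust multigrid for isogeometric analysis based on stable splittings of spline spaces, *SIAM J. Numer. Anal.* 55 (2017). arXiv:1607.05035.
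3. R. E. Lynch, J. R. Rice, D. H. Thomas, Direct solution of partial difference equations by tensor product methods, *Numer. Math.* 6 (1964).
4. G. Sangalli, M. Tani, Isogeometric preconditioners based on fast solvers for the Sylvester equation, *SIAM J. Sci. Comput.* 38 (2016). arXiv:1602.01636.
5. M. Montardini, S. Takacs, M. Tani, The Isogeometric Fast Fourier-based Diagonalization method, arXiv:2512.20269.
6. S. Takacs, Robust approximation error estimates and multigrid solvers for isogeometric multi-patch discretizations, *Math. Models Methods Appl. Sci.* 28 (2018). arXiv:1709.05375.
7. S. Takacs, Fast multigrid solvers for conforming and non-conforming multi-patch Isogeometric Analysis, arXiv:1902.01818.
8. R. Schneckenleitner, S. Takacs, Condition number bounds for IETI-DP methods that are explicit in $h$ and $p$, *Math. Models Methods Appl. Sci.* 30 (2020). arXiv:1912.07909.
9. M. Bosy, M. Montardini, G. Sangalli, M. Tani, A domain decomposition method for isogeometric multi-patch problems with inexact local solvers, arXiv:2001.09626.
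10. B. Kapidani, G. Loli, G. Sangalli, M. Tani, R. Vázquez, Isogeometric multi-patch preconditioner for time-dependent electromagnetic problems, arXiv:2609.35636.
11. L. F. Pavarino, Additive Schwarz methods for the $p$-version finite element method, *Numer. Math.* 66 (1994).
12. P. D. Brubeck, P. E. Farrell, Multigrid solvers for the de Rham complex with optimal complexity in polynomial degree, arXiv:2211.14284.
13. J. J. M. Cuppen, A divide and conquer method for the symmetric tridiagonal eigenproblem, *Numer. Math.* 36 (1981).
14. J. K. Bennighof, R. B. Lehoucq, An automated multilevel substructuring method for eigenspace computation in linear elastodynamics, *SIAM J. Sci. Comput.* 25 (2004).
15. D. Ingerman, V. Druskin, L. Knizhnerman, Optimal finite difference grids and rational approximations of the square root. I. Elliptic problems, *Comm. Pure Appl. Math.* 53 (2000).
16. S. Takacs, T. Takacs, Approximation error estimates and inverse inequalities for B-splines of maximum smoothness, *Math. Models Methods Appl. Sci.* 26 (2016). arXiv:1502.03733.
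17. A. Buffa, J. Rivas, G. Sangalli, R. Vázquez, Isogeometric discrete differential forms in three dimensions, *SIAM J. Numer. Anal.* 49 (2011).
18. A. Toselli, O. Widlund, *Domain Decomposition Methods: Algorithms and Theory*, Springer, 2005.
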